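\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\sq}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Ground states of the floating elastica]{Ground states of the floating
elastica and the exact wrinkle-to-fold threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy
\[
\frac12\int\left(\theta'^2+h^2\cos\theta\right)ds,\qquad h'=\sin\theta,
\]
of a compressed inextensible sheet resting on a liquid. For the infinite sheet
we show that the explicit folds of Diamant and Witten are global minimizers,
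and the only ones. For periodic sheets of any length and compression we show
that every stable equilibrium is a global minimizer. For periodic and for
hinged sheets, one inequality between elliptic integrals decides whether the
minimizer is a uniform wrinkle.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

A thin elastic sheet compressed on the surface of a liquid first develops
regular wrinkles, and then gathers its excess length into a fold \cite{Po}.
The standard model of this transition is the floating elastica. The cross
section of the sheet is a plane curve $r(s)=(x(s),h(s))$ with
$r'=(\cos\theta,\sin\theta)$ and curvature $\kappa=\theta'$. In units in which
the natural wavelength is $2\pi$, the energy is
\begin{equation}
\En=B+G,\qquad B=\frac12\int\kappa^2\,ds,\qquad
G=\frac12\int h^2\cos\theta\,ds. \label{En}
\end{equation}
It is to be minimized for a given compression $\Delta=\int(1-\cos\theta)\,ds$.
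The equilibria satisfy, for some constant $c$,
\begin{equation}
\kappa''+\tfrac12\kappa^3+c\kappa+h=0. \label{EL}
\end{equation}
As in \cite{DW1}, the curve is allowed to cross itself. An embedded minimizer
is then also a minimizer among embedded curves. The physical background is
reviewed in \cite{Br}.

Diamant and Witten \cite{DW1} recognized \eqref{EL} as a stationary equation
of the sine-Gordon--mKdV hierarchy, for which we refer to \cite{GH}. On the
whole line, for $0<\Delta<8$ and $c=2-\Delta^2/16$, it has the solutions
\cite{DW1,DW2,Ri}
\begin{equation}
\theta=4\arctan\frac{\nu_1\sin\nu_2(s-s_2)}{\nu_2\cosh\nu_1(s-s_1)},\qquad
\nu_1=\frac\Delta8,\quad \nu_2=\sqrt{1-\nu_1^2},\quad s_1,s_2\in\R.
\label{fold}
\end{equation}
These folds have compression $\Delta$ and energy $2\Delta-\Delta^3/48$. They
are regarded in the literature as the ground states, but as far as we know
this has not been proved. Note that the integrand of $G$ has no sign.

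Wrinkles can be ground states only in a sheet of finite length $L$, and formal
expansions show that they give way to a fold when $\Delta$ is of order $1/L$
\cite{Au,DW0}. Oshri, Brau and Diamant \cite{OBD} found the wrinkles in terms
of elliptic functions. Matching them to an approximate fold centred in the
sheet, they predicted a transition at $\Delta=4\pi^2/L$. The finite sheet has
many other equilibria. These have been followed numerically by Rivetti and
Neukirch \cite{RN}, and by Gordillo and Knobloch \cite{GK}, who also computed
the dependence of the threshold on $L$ by a weakly nonlinear analysis. These
works leave open which equilibria are stable or minimizing at finite
amplitude, and where exactly the transition occurs.

\medskip

We answer these questions here. We begin with the infinite sheet.

\begin{theorem}\label{T1}
Let $\theta\in H^1(\R)$, $\theta\not\equiv0$, and $h\in L^2(\R)$ with
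$h'=\sin\theta$. Then
\begin{equation}
B\left(G+\frac{\Delta^3}{48}\right)\ge\Delta^2,\qquad\text{and hence}\qquad
\En\ge2\Delta-\frac{\Delta^3}{48}. \label{ineq}
\end{equation}
For $0<\Delta<8$, the minimizers of $\En$ with compression $\Delta$ are exactly
the folds \eqref{fold}.
\end{theorem}

Now let $0<\Delta<L$ and $\ell=L-\Delta$. We denote by $\A=\A(L,\Delta)$ the
set of curves with
\[
\theta\in H^1(\R/L\Z;\R),\qquad r(s+L)=r(s)+(\ell,0).
\]
For these curves integrals are taken over one period. An \emph{equilibrium} is
a critical point of $\En$ on $\A$. It is \emph{stable} if the second variation
is nonnegative. Thus local minimizers are stable.

Let $K,E$ be the complete elliptic integrals of modulus $k$, and determine
$k\in(0,1)$ by $2E/K-1=\ell/L$. For $n\ge1$, the \emph{wrinkle} $w_n\in\A$ is
given by $x(0)=0$ and
\begin{equation}
\sin\frac\theta2=k\operatorname{sn}(\sqrt a\,s+K,k),\qquad h=-\frac\kappa a,
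\qquad a=\left(\frac{4nK}{L}\right)^2. \label{wr}
\end{equation}
It satisfies $\theta''+a\sin\theta=0$, and solves \eqref{EL} with
$c=a(1-2k^2)+1/a$.

\begin{theorem}\label{T2}
Let $0<\Delta<L$.
\begin{enumerate}
\item[(a)] $\En$ attains its minimum on $\A$, and every stable equilibrium is
a global minimizer.
\item[(b)] All minimizers have the same $B$, the same $G$ and the same $c$.
\item[(c)] Either the minimizers are the translates, in $s$ and $x$, of a
single wrinkle, or no minimizer is a translate of a wrinkle and the angle
$\theta$ of each minimizer has least period $L$.
\end{enumerate}
\end{theorem}

In particular, the periodic sheet has no metastable states. To decide the
alternative in (c), we introduce
\begin{equation}
\Phi(k,t)=2K\int_0^t\frac{2E/K-1-\tau^2}{\sqrt{(1-\tau^2)^2+4k^2\tau^2}}\,d\tau.
\label{Phi}
\end{equation}

\begin{theorem}\label{T3}
The wrinkle $w_n$ minimizes $\En$ on $\A(L,\Delta)$ if and only if
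\begin{equation}
\Phi\left(k,\frac{L^2}{16n^2K^2}\right)\ge\pi\left(1-\frac1n\right).
\label{crit}
\end{equation}
If \eqref{crit} fails, then $w_n$ is unstable, even within the class of odd
curves $r(-s)=-r(s)$.
\end{theorem}

A hinged sheet is a curve on $[0,L]$ with $r(0)=0$ and $r(L)=(\ell,0)$. By
reflection, hinged sheets are the same as odd curves in $\A(2L,2\Delta)$.
Hence \eqref{crit}, with $(2L,2\Delta)$ in place of $(L,\Delta)$, is also the
exact criterion for hinged ends. For long sheets it takes a simple form.

\begin{corollary}\label{Cor}
Let $L\to\infty$ along a sequence for which $L\Delta\to A\in[0,\infty]$ and
$\operatorname{dist}(L/2\pi,\Z)\to\delta$. If $A<4\pi^2(1-4\delta^2)$, then
eventually the minimizer in $\A(L,\Delta)$ is a wrinkle. If
$A>4\pi^2(1-4\delta^2)$, then eventually all wrinkles are unstable.
\end{corollary}

Thus the value $4\pi^2/L$ of \cite{OBD} is the asymptotic threshold for
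periodic sheets with $L\in2\pi\Z$. For hinged sheets with $L\in\pi\Z$, where we
impose no symmetry about the midpoint, the threshold is $\pi^2/L$.

\medskip

The proofs use the Lax pair. For fixed $L$ and $\Delta$, both $B$ and $G$ are
affine functions of the Floquet discriminant $D$, and $|D|\le1$ on the real
axis. A residue formula, of the kind used to prove Bernstein's inequality
\cite[Chapter 11]{Bo}, writes the energy of any curve minus that of an
equilibrium as a weighted sum over the double points of the equilibrium. A
linearized B\"acklund transformation at each double point shows that stability
makes every term of this sum nonnegative.

The connection between complex double points, squared eigenfunctions and
instability is due to Ercolani, Forest and McLaughlin \cite{EFM}; see \cite{DU}
for its use in the stability of elliptic waves. The quaternionic Lax pair and
its polynomial solutions are standard in the theory of curve flows
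\cite{CKPP}. Scattering data have been used to identify the constrained
minimizers of the KdV integrals on the line in \cite{La}.

\section{Preliminaries on the Lax pair of the floating elastica}

Put $T=(\cos\theta,\sin\theta)$ and $N=(-\sin\theta,\cos\theta)$. On $\A$ the
angle is nonconstant, so $\theta\mapsto\int T$ is a submersion there. Hence
$\A$ is a Hilbert manifold in which smooth curves are dense. Its tangent
vectors are the periodic fields $\xi$ with $\xi'=\varphi N$, $\varphi\in H^1$.
The first variation of $\En$ is $\int(\kappa\varphi'+h\,\xi\cdot N)$.

At an equilibrium, constant fields give $\int hN=0$. The Lagrange multiplier
rule then provides a periodic plane field $F$ with
\begin{equation}
F'=hN,\qquad \kappa'=-F\cdot N. \label{F}
\end{equation}
So equilibria are smooth, and $F\cdot T+\kappa^2/2$ is a constant $-c$. Thus
$F=-(c+\kappa^2/2)T-\kappa'N$, and \eqref{EL} follows. At any smooth curve, and
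for any constant $c$, integration by parts turns the first variation into
$\int(\kappa''+\kappa^3/2+c\kappa+h)\,\xi\cdot N$. Therefore the Hessian at an
equilibrium is the symmetric form
\begin{equation}
Q(\xi,\eta)=\int(\mathcal L\xi)\,\eta\cdot N,\qquad
\mathcal L\xi=\varphi'''+\left(\tfrac32\kappa^2+c\right)\varphi'+\xi_2.
\label{Q}
\end{equation}
We extend it bilinearly to complex fields.

We identify $\C^3$ with the traceless matrices by means of the basis
\[
e_1=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\quad
e_2=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
e_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The curve lies in the plane of $e_1,e_2$. Dot and cross products are complex
bilinear, $XY=-X\cdot Y+X\times Y$, and we write $\sq X=X\cdot X=\det X$. For
$r\in\A$ and $\lambda\in\C$, let
\begin{equation}
\Psi'=\frac\lambda2T\Psi,\quad\Psi(0)=1,\qquad
M(\lambda)=\Psi(L)=D(\lambda)+m(\lambda), \label{Lax}
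\end{equation}
where $D=\frac12\operatorname{tr}M$ and $m\in\C^3$. These functions are entire,
$D^2+\sq m=1$, and $M(-\lambda)=e_3M(\lambda)e_3^{-1}$. For real $\lambda$ we
have $M\in SU(2)$. So $D$ is even, and
\begin{equation}
-1\le D\le1\quad\text{on }\R. \label{bd}
\end{equation}
With $\lambda=iz$, the columns of $\Psi$ solve
\begin{equation}
\psi'=\frac z2\begin{pmatrix}\cos\theta&\sin\theta\\
\sin\theta&-\cos\theta\end{pmatrix}\psi. \label{z}
\end{equation}

\begin{lemma}\label{asy}
Let $r\in\A$ be smooth.
\begin{enumerate}
\item[(a)] If $h(0)=0$, then
$M_{11}(iz)=\exp\left(\ell z/2+Gz^3/2+O(z^4)\right)$ as $z\to0$.
\item[(b)] If $\int h\cos\theta=0$, then
$D=1-\frac{\ell^2}8\lambda^2+\left(\frac{\ell G}4+\frac{\ell^4}{384}\right)
\lambda^4+O(\lambda^6)$ as $\lambda\to0$.
\item[(c)] As $|\lambda|\to\infty$,
\[
M=g\left[\exp\left(\Big(\frac{L\lambda}2+\frac B{2\lambda}\Big)e_1\right)
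+O\left(|\lambda|^{-2}e^{L|\operatorname{Im}\lambda|/2}\right)\right]g^{-1},
\]
where $g=e^{\theta(0)e_3/2}+O(1/\lambda)$. If $\theta=0$ near $s=0$, then $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve \eqref{z} with $\psi(0)=(1,zh(0)/2)$. The quotient $v=\psi_2/\psi_1$
satisfies $v'=\frac z2((1-v^2)\sin\theta-2v\cos\theta)$. Hence
\[
v=\frac z2h-\frac{z^2}2f+O(z^3),\qquad f(s)=\int_0^sh\cos\theta.
\]
In both (a) and (b) we have $f(L)h(0)=0$, so an integration by parts gives
\[
\log\psi_1(L)=\frac z2\int(\cos\theta+vh')=\frac{\ell z}2+\frac{Gz^3}2+O(z^4).
\]
This proves (a). For (b), write $M$ in the basis $\psi(0),(0,1)$. Its first
diagonal entry is $\psi_1(L)$. Its off-diagonal entries are
$\psi_1(L)(v(L)-v(0))=O(z^3)$ and $M_{12}=O(z^2)$. As $\det M=1$, we get
$D=\cosh(\ell z/2+Gz^3/2)+O(z^5)$, which is (b).

For (c) we make three periodic changes of gauge. Writing
$\Psi=e^{\theta e_3/2}\chi$ replaces the coefficient $\lambda T$ in
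\eqref{Lax} by $\lambda e_1-\kappa e_3$. A further factor $e^{\phi e_2/2}$,
with $\phi=\arctan(\kappa/\lambda)$, gives $\omega e_1-\phi'e_2$, where
$\omega=\lambda\sqrt{1+\kappa^2/\lambda^2}$. A last factor $e^{\phi_1e_3/2}$,
with $\phi_1=-\arctan(\phi'/\omega)$, gives
$(\lambda+\kappa^2/2\lambda)e_1+O(\lambda^{-2})$. Now apply Gronwall's
inequality, and let $g$ be the product of the three factors at $s=0$.
\end{proof}

For $y\in\C^3$, the field $Y=\Psi y\Psi^{-1}$ solves
\begin{equation}
Y'=\lambda T\times Y, \label{Y}
\end{equation}
and
\begin{equation}
Y(s+L)-Y(s)=\Psi(s)\big(2D\,m\times y+2m\times(m\times y)\big)\Psi(s)^{-1}.
\label{mon}
\end{equation}
Cross products of solutions are solutions, and dot products of solutions are
constant.

From now on, let $r$ be an equilibrium. Comparing powers of $\lambda$ and using
\eqref{F}, we see that
\begin{equation}
V=e_1-\lambda he_3+\lambda^2F-\lambda^3\kappa e_3+\lambda^4T \label{V}
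\end{equation}
is a periodic solution of \eqref{Y}. Consequently
\[
R(\lambda):=\sq V=\lambda^8-2c\lambda^6+\dots+1
\]
is a real even polynomial which does not depend on $s$.

Suppose that $V$ vanishes at some point $(s,\mu)$. Then $\mu\ne0$ and
$V(\cdot,\mu)\equiv0$, so $\kappa=-ah$ with $a=\mu^{-2}$ real. Thus
$\theta''+a\sin\theta=0$, and we call $r$ an \emph{Euler elastica}. If $a>0$,
then $r$ is a translate of a wrinkle. Since $V$ also vanishes at $-\mu$, we have
\begin{equation}
V=PU,\qquad P=1-a\lambda^2,\qquad U=e_1-\lambda he_3-\lambda^2T/a. \label{U}
\end{equation}
The field $U$ has no zeros, because $h\not\equiv0$. At a maximum point of
$\theta$ we have $h=0$, and $\sin\theta\ne0$ since $\theta$ is nonconstant.
Evaluating there, we find
\begin{equation}
\sq U=1-2\lambda^2a^{-1}\cos\theta_{\max}+\lambda^4a^{-2}>0
\quad\text{whenever }\lambda^2\in\R. \label{U2}
\end{equation}
If $r$ is not an Euler elastica, we put $P=1$ and $U=V$.

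Since $U$ is periodic, $m\times U(0)=0$. Since $U$ has no zeros, there is an
entire function $\sigma$ with
\[
m=\sigma U(0)=SV(0),\qquad S:=\sigma/P.
\]
The symmetries of $M$ and $V$ show that $\sigma$ and $S$ are odd, and real on
$\R$. The nonzero zeros of $S$ will be called \emph{double points}. At these
points $D=\pm1$.

\begin{lemma}\label{S}
Let $\Pi=\int V\cdot T=\ell-(cL+B)\lambda^2+L\lambda^4$. Then
\begin{equation}
D^2+RS^2=1,\qquad D'=-\tfrac12\Pi S. \label{DS}
\end{equation}
Moreover, $S=\ell\lambda/2+O(\lambda^3)$ at the origin, and at infinity
\begin{equation}
\lambda^4S=\sin\frac{L\lambda}2
+O\left(|\lambda|^{-1}e^{L|\operatorname{Im}\lambda|/2}\right). \label{Sinf}
\end{equation}
\end{lemma}

\begin{proof}
The first identity is $\det M=1$. From
$\partial_\lambda M=\frac12M\int\Psi^{-1}T\Psi$ we obtain
\[
D'=-\frac S2\int V(0)\cdot\Psi^{-1}T\Psi=-\frac S2\int V\cdot T.
\]
At the origin $m=\ell\lambda e_1/2+O(\lambda^2)$. Finally, \eqref{Sinf} follows
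by computing $m\cdot T(0)$ from Lemma \ref{asy}(c).
\end{proof}

We shall use the circles $|\lambda|=\lambda_j:=(2j+1)\pi/L$. On them
$|\sin(L\lambda/2)|$ is comparable to $e^{L|\operatorname{Im}\lambda|/2}$,
uniformly in $j$.

\section{The linearized B\"acklund transformation at a double point}

Consider the following condition on an equilibrium:
\begin{equation}
\text{every double point $\mu$ is real and satisfies }D(\mu)S'(\mu)>0.
\label{star}
\end{equation}
This section is devoted to the proof of

\begin{proposition}\label{P1}
Every stable equilibrium satisfies \eqref{star}.
\end{proposition}

Write a solution of \eqref{Y} as $Y=\alpha T+\beta N+\gamma e_3$, and let
$Y_\parallel=\alpha T+\beta N$. The displacement $Y_\parallel$ changes $\theta$
by a squared eigenfunction of \eqref{Lax}, that is, by an infinitesimal
B\"acklund transformation. The operator $\mathcal L$ acts on it algebraically.

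\begin{lemma}\label{LB}
We have $Y_\parallel'=-\lambda\gamma N$ and
$\mathcal LY_\parallel=(V\times Y)\cdot e_3$.
\end{lemma}

\begin{proof}
Equation \eqref{Y} reads $\alpha'=\kappa\beta$,
$\beta'=-\kappa\alpha-\lambda\gamma$, $\gamma'=\lambda\beta$. This gives
$Y_\parallel'=\varphi N$, where
\[
\varphi=-\lambda\gamma,\qquad\varphi'=-\lambda^2\beta,\qquad
\varphi'''=\lambda^2(\kappa'\alpha+\kappa^2\beta+\lambda^2\beta).
\]
Therefore
\[
\mathcal LY_\parallel
=\left(\cos\theta-\lambda^2(c+\kappa^2/2)+\lambda^4\right)\beta
+(\sin\theta+\lambda^2\kappa')\alpha=(V\cdot T)\beta-(V\cdot N)\alpha.\qedhere
\]
\end{proof}

Given a double point $\mu$, a polynomial $q$ and a vector $y\in\C^3$, we set
\begin{equation}
\xi(s)=\Res_{\lambda=\mu}\frac{q(\lambda)}{\sigma(\lambda)}Y_\parallel(s,\lambda),
\qquad Y=\Psi y\Psi^{-1}. \label{xi}
\end{equation}
The right side of \eqref{mon} is divisible by $\sigma$, so $\xi$ is periodic. By
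Lemma \ref{LB} it is a complex tangent vector to $\A$.

\begin{lemma}\label{Hess}
With $U$ evaluated at $s=0$,
\begin{equation}
Q(\xi,\xi)=\Res_{\lambda=\mu}\frac{q^2D\,\sq{U\times y}}{S}. \label{res}
\end{equation}
If $\tilde\xi$ is a field of the form \eqref{xi} at a double point
$\tilde\mu\ne\pm\mu$, then $Q(\xi,\tilde\xi)=0$.
\end{lemma}

\begin{proof}
Let $\tilde\xi$ come from $(\tilde\mu,\tilde q,\tilde y)$, where either
$\tilde\mu\ne\pm\mu$ or the two triples coincide. We call its spectral
parameter $\zeta$. The field $Z=V\times Y$ solves \eqref{Y}, and
$Z^*=e_3Ze_3^{-1}$ solves \eqref{Y} with $-\lambda$ in place of $\lambda$. Hence
\[
(\tilde Y\cdot Z)'=(\zeta-\lambda)(\tilde\beta\gamma_Z-\tilde\gamma\beta_Z),
\qquad
(\tilde Y\cdot Z^*)'=(\zeta+\lambda)(\tilde\beta\gamma_Z+\tilde\gamma\beta_Z),
\]
where $\beta_Z=Z\cdot N$ and $\gamma_Z=Z\cdot e_3$. By \eqref{Q} and Lemma
\ref{LB},
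\[
2Q(\xi,\tilde\xi)=\frac1{(2\pi i)^2}\oint\!\!\oint
\frac{q(\lambda)\tilde q(\zeta)}{\sigma(\lambda)\sigma(\zeta)}
\left(\frac{[\tilde Y\cdot Z]_0^L}{\zeta-\lambda}
+\frac{[\tilde Y\cdot Z^*]_0^L}{\zeta+\lambda}\right)d\lambda\,d\zeta.
\]
Here $\zeta$ runs over a small circle about $\tilde\mu$, and $\lambda$ over a
smaller one about $\mu$. By \eqref{mon},
\[
[\tilde Y\cdot Z]_0^L=\sigma(\zeta)\,C(\zeta)\cdot Z(0)
+\tilde Y(L)\cdot(Z(L)-Z(0)),
\]
where $C=2D\,U\times\tilde y+2\sigma\,U\times(U\times\tilde y)$, and likewise
for $Z^*$. The last term is divisible by $\sigma(\lambda)$, so it drops out of
the $\lambda$-integral. In what remains $\sigma(\zeta)$ cancels. The only
possible pole inside the $\zeta$-circle is then $\zeta=\lambda$, and it is
present only if $\tilde\mu=\mu$. In that case we get
$2Q(\xi,\xi)=\Res_\mu q^2\,C\cdot Z(0)/\sigma$. Since $Z(0)=P\,U\times y$, this
is \eqref{res}.
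\end{proof}

\begin{lemma}\label{dp}
Let $\mu$ be a double point of a stable equilibrium. Then either $\mu$ is real
and $DS'(\mu)>0$, or $\mu$ is imaginary, $\sq{U(\mu)}\le0$ and $DS'(\mu)<0$.
\end{lemma}

\begin{proof}
Let $j$ be the order of $S$ at $\mu$, and put $u=U(0,\mu)\ne0$. The quadratic
form
\[
H(y)=\sq{u\times y}=\sq u\sq y-(u\cdot y)^2
\]
does not vanish identically on $\C^3$.

\emph{Case 1: $\mu$ is neither real nor imaginary.} Choose $y$ with $H(y)\ne0$,
and $q=b(\lambda-\mu)^{j-1}+b'$ with $b,b'\in\C$. Then \eqref{res} is a nonzero
quadratic form in $(b,b')$, so we can arrange $Q(\xi,\xi)=-1$. The conjugate
$\bar\xi$ is a field \eqref{xi} at $\bar\mu\ne\pm\mu$. Thus
$Q(\xi+\bar\xi,\xi+\bar\xi)=-2$, contradicting stability.

\emph{Case 2: $\mu$ is real.} Choose a real $y$ with $H(y)>0$. For real $q$ the
field $\xi$ is real. If $j\ge2$, take $q=1+b(\lambda-\mu)^{j-1}$ with $b\in\R$.
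Then \eqref{res} is a nonconstant affine function of $b$, which contradicts
stability. So $j=1$, and $q=1$ gives $DH(y)/S'\ge0$.

\emph{Case 3: $\mu$ is imaginary.} On $W=\R e_1+\R e_2+i\R e_3$ the dot product
is real, with signature $(+,+,-)$. For imaginary $\lambda$, equation \eqref{Y}
preserves $W$, the field $U$ lies in $W$, and $\sigma$ is imaginary. Hence $\xi$
is real if $y\in W$ and $q$ is real on the imaginary axis.

If $\sq u>0$, then $H$ takes both signs on the orthogonal complement of $u$ in
$W$. If $\sq u\le0$, then $H(e_1)<0$ or $H(e_2)<0$. Using
$q=1+b(i\lambda-i\mu)^{j-1}$, we see as in Case 2 that $j=1$. Then
$DH(y)/S'\ge0$ for all $y\in W$, which forces $\sq u\le0$ and $DS'<0$.
\end{proof}

It remains to exclude the second alternative. Here we use that $\theta$ itself,
and not only $T$, is periodic.

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that a stable equilibrium has an imaginary double point. By Lemma
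\ref{dp} and \eqref{U2}, it is not an Euler elastica. So $U=V$ and $S$ is
entire. For $t\ge0$, let $\hat D,\hat R,\hat\Pi,\hat S$ be the values of
$D,R,\Pi,-iS$ at $\lambda=it$. They are real, and \eqref{DS} becomes
\begin{equation}
\hat D^2-1=\hat R\hat S^2,\qquad\hat D'=\tfrac12\hat\Pi\hat S. \label{hat}
\end{equation}

\emph{Step 1.} By Lemma \ref{S}, $\hat S>0$ for small and for large $t>0$. At
each positive zero of $\hat S$, Lemma \ref{dp} gives $\hat D\hat S'<0$ and
$\hat R\le0$. So these zeros are $t_1<\dots<t_{2l}$ with $l\ge1$, and
$\hat D(t_j)=(-1)^{j+1}$. Differentiating the first identity in \eqref{hat}, we
get $\hat D\hat\Pi=\hat R'\hat S+2\hat R\hat S'$. Hence
\begin{equation}
\hat\Pi=2\hat R\hat D\hat S'\ge0\quad\text{at each }t_j. \label{sign}
\end{equation}
As $\hat D(0)=\hat D(t_1)=1$, the function $\hat\Pi$ is negative somewhere in
$(0,t_1)$. It is a quadratic polynomial in $t^2$ with positive leading and
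constant coefficients. So it is negative exactly on an interval $(t_-,t_+)$,
and \eqref{sign} gives $0<t_-<t_+\le t_1$. Thus $\hat D$ increases on $[0,t_-]$,
decreases on $[t_-,t_+]$, and is strictly monotone on each of the intervals
into which the $t_j$ divide $[t_+,\infty)$. Also $\hat D\to+\infty$, by Lemma
\ref{asy}(c).

\emph{Step 2.} Let $\psi\ne0$ be a real solution of \eqref{z} with $z=t$, and
let $\rho(t)=\lim_{j\to\infty}j^{-1}\arg\psi(jL)$ be the rotation number of
$M(it)\in SL_2(\R)$. It is continuous, and $\rho(0)=0$. We have $\rho\in\pi\Z$
where $|\hat D|\ge1$, and $\cos\rho=\hat D$ elsewhere. So on an interval where
$\hat D$ is monotone, $\rho$ is monotone and changes by at most $\pi$. It
changes by exactly $\pi$ if $\hat D$ covers $[-1,1]$. Since $\hat D\ge1$ on
$[0,t_-]$, we get $|\rho(t_+)|\le\pi$.

If $t_j>t_+$, then $\hat R(t_j)<0$ by \eqref{sign}. Near $t_j$ we have
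$M=\hat D+\hat S\,iV(0)$, where $iV(0)$ is a real traceless matrix with
determinant $-\hat R>0$. Such a matrix is conjugate in $SL_2(\R)$ to
$\pm(-\hat R)^{1/2}e_3$, with a locally constant sign. Hence
$\sin\rho=\pm(-\hat R)^{1/2}\hat S$ changes sign at $t_j$, and $\rho$ does not
turn back there. So $\rho$ is monotone on $[t_+,\infty)$. It changes by $\pi$ on
$[t_1,t_2]$ and by $\pi$ on $[t_{2l},\infty)$. Therefore $|\rho(t)|\ge\pi$ for
large $t$.

\emph{Step 3.} The angle $\phi=2\arg\psi$ satisfies $\phi'=t\sin(\theta-\phi)$.
For $t>\max|\kappa|$ the strip $|\phi-\theta|\le\pi/2$ is forward invariant.
Since $\theta$ is periodic, $\rho(t)=0$. This contradicts Step 2.
\end{proof}

\section{An identity for the energy}

We now prove a converse of Proposition \ref{P1}, in a global form.

\begin{proposition}\label{P2}
An equilibrium $r$ which satisfies \eqref{star} minimizes $\En$ on $\A$. Every
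other minimizer has the same discriminant $D$.
\end{proposition}

\begin{lemma}\label{id}
Suppose that $r$ satisfies \eqref{star}. Let $\tilde r\in\A$ be smooth, with
$\int\tilde h\cos\tilde\theta=0$. Then
\begin{equation}
\En(\tilde r)-\En(r)
=2\sum_\mu\frac{1-D(\mu)\tilde D(\mu)}{\mu^4D(\mu)S'(\mu)}, \label{sum}
\end{equation}
where the sum runs over the double points of $r$. Every term is nonnegative.
\end{lemma}

\begin{proof}
The sign of the terms follows from \eqref{bd} and \eqref{star}. Let
$f=(D-\tilde D)/(\lambda^4S)$. By Lemma \ref{asy}(c) and \eqref{Sinf},
\begin{equation}
f=\frac{\tilde B-B}{2\lambda}+O(\lambda^{-2})\quad\text{on }|\lambda|=\lambda_j.
\label{finf}
\end{equation}
By Lemmas \ref{asy}(b) and \ref{S}, $f$ has at most a simple pole at the
origin, with residue $(G-\tilde G)/2$. Its other poles are double points. There
$D^2=1$, so the residues are the terms of the sum in \eqref{sum}. Apply the
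residue theorem and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Adding a constant $b$ to $\tilde h$ changes the energy by
$b\int\tilde h\cos\tilde\theta+b^2\ell/2$. So the condition
$\int\tilde h\cos\tilde\theta=0$ selects the vertical translate of least
energy. Lemma \ref{id} and the density of smooth curves show that $r$ is a
minimizer.

Let $\tilde r$ be another minimizer. It is an equilibrium, so \eqref{sum}
applies and gives $\tilde D=D=\pm1$ at every double point of $r$. By
\eqref{bd}, $D'$ and $\tilde D'$ vanish there. Hence $\lambda f$ is entire and
vanishes at the double points, which exist by \eqref{Sinf}. By \eqref{finf} and
the maximum principle it is bounded. Therefore $f=0$.
\end{proof}

\section{The double points of the wrinkles}

In this section $r=w_n$. Note that $0<k<k_0$, where $k_0<1$ is the root of
$2E=K$. We shall prove

\begin{proposition}\label{P3}
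The wrinkle $w_n$ satisfies \eqref{star} if and only if \eqref{crit} holds. It
has no imaginary double points, and $\sq U\ne0$ at each of its double points.
\end{proposition}

\begin{lemma}\label{ell}
$\Phi$ extends continuously to $[0,k_0]\times[0,\infty)$, with
$\Phi(0,t)=\pi(1-|t-1|)$. Uniformly in $k\in[0,k_0]$,
\begin{equation}
\Phi=2\pi-2Kt+o(1)\quad\text{as }t\to\infty. \label{big}
\end{equation}
As $\varepsilon:=\sqrt{k^2+(t-1)^2}\to0$,
\begin{equation}
\Phi=\pi-\pi\varepsilon+O(\varepsilon^2). \label{small}
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{Phi} put $\tau=\tan(v/2)$, $d(v)=(\cos^2v+k^2\sin^2v)^{1/2}$ and
$\vartheta=2\arctan t$. Then $\Phi=\int_0^\vartheta(2E-K-K\tau^2)\,dv/d$. Using
$\tau^2/d=2\partial_v(\tau d)+1/d-2d$, we get
\[
\Phi=2\int_0^\vartheta\left(Kd-\frac{K-E}d\right)dv-2Kt\,d(\vartheta).
\]
By Legendre's relation, the integral over $[0,\pi/2]$ equals $\pi/2$, and so
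does the integral over $[\pi/2,\pi]$. Since $d\ge k$ and $K-E=O(k^2)$, we have
$(K-E)/d=O(k)$. This gives the continuous extension and \eqref{big}. As
$\varepsilon\to0$, we have $d(\vartheta)=\varepsilon+O(\varepsilon^2)$, and the
integral from $\pi/2$ to $\vartheta$ is $O(\varepsilon^2)$. This gives
\eqref{small}.
\end{proof}

By \eqref{U2}, there is a real analytic function $p$ on $\R$ with $p(0)=0$ and
\[
D=\cos p,\qquad\sigma\sq U^{1/2}=\sin p.
\]
Here $\cos\theta_{\max}=1-2k^2$, and \eqref{DS} and \eqref{U} give
\begin{equation}
D^2+\sq U\sigma^2=1,\qquad D'=-\tfrac12\left(\ell-L\lambda^2/a\right)\sigma.
\label{Dw}
\end{equation}
It follows that $p'=\frac12(\ell-L\lambda^2/a)\sq U^{-1/2}$, that is,
\begin{equation}
p(\lambda)=n\,\Phi(k,\lambda/\sqrt a). \label{p}
\end{equation}
On $[0,\infty)$ the function $p$ rises to a nondegenerate maximum and then
decreases to $-\infty$. Let $J$ be the integer part of this maximum divided by
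$\pi$.

\begin{lemma}\label{count}
Counted with multiplicity, $\sigma$ has exactly $4(n-1-J)$ nonreal zeros. In
particular $J\le n-1$, so $\Phi(k,t)<\pi$ for $0<k<k_0$ and $t\ge0$.
\end{lemma}

\begin{proof}
Let $j$ be large. By \eqref{Sinf}, $\lambda^2\sigma=-a\sin(L\lambda/2)(1+o(1))$
on $|\lambda|=\lambda_j$. By Rouch\'e's theorem, $\sigma$ has $2j-1$ zeros
inside this circle. By \eqref{big}, $p(\lambda_j)=(2n-j-\frac12)\pi+o(1)$. So on
$(0,\lambda_j)$ the function $p$ meets $\pi\Z$ exactly $J$ times on its way up
and $J-2n+j+1$ times on its way down. A tangency at the maximum is counted in
both. Hence $4J-4n+2j+3$ of the zeros are real.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
Put $\mu_0=a^{-1/2}$. By \eqref{p}, condition \eqref{crit} says that
$p(\mu_0)\ge(n-1)\pi$. If $J<n-1$, this fails, and so does \eqref{star}, by
Lemma \ref{count}.

Let $J=n-1$. Then all double points are real, and by parity we need only
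consider the positive ones. The set $\{\lambda\ge0:p\ge(n-1)\pi\}$ is an
interval $[\mu_-,\mu_+]$, and $\sigma$ has no zero in its interior. At a double
point other than $\mu_0$,
\begin{equation}
DS'=\frac{p'}{(1-a\lambda^2)\sq U^{1/2}}. \label{w}
\end{equation}
Suppose $\mu_0\in[\mu_-,\mu_+]$. Then $p'$ and $1-a\lambda^2$ are both positive
at the double points to the left of $\mu_0$, and both negative at those to its
right. The point $\mu_0$ itself is a double point only if $\mu_-=\mu_+$. In that
case $DS'=-p''/(4a\mu_0\sq U^{1/2})>0$ there. So \eqref{star} holds.

If $\mu_0<\mu_-$, then $\mu_-$ is a double point at which \eqref{w} is
nonpositive. If $\mu_0>\mu_+$, the same is true of $\mu_+$. This proves the
equivalence.

By \eqref{Dw}, $D(it)$ increases from the value $1$ as long as $-i\sigma(it)>0$.
Since $D=\pm1$ at zeros of $\sigma$, there is no zero with $t>0$. Finally,
differentiating the first identity in \eqref{Dw} shows that
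$2\sq U\sigma'=D(\ell-L\lambda^2/a)$ at each zero of $\sigma$. The right side
has no nonreal zero at which $D=\pm1$, and $\sq U>0$ on $\R$. Hence $\sq U\ne0$
at every double point.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
It is enough to prove \eqref{ineq} when $\theta$ and $h$ are smooth and
compactly supported. Indeed, $h\in H^2$, and $\theta=\arcsin h'$ for large
$|s|$. So we may first cut off $h$, and then smooth $\theta$ while keeping
$\int\sin\theta=0$. The quantities $B,G,\Delta$ converge in this process.

Let the supports lie in $(0,L)$, with $L>\Delta$, and extend the curve
periodically. Put $b(z)=e^{-Lz/2}M_{11}(iz)$. For $\operatorname{Re}z>0$,
solutions of \eqref{z} satisfy $(|\psi|^2)'\le\operatorname{Re}z\,|\psi|^2$, so
$|b|\le1$. By Lemma \ref{asy},
\[
b=\exp\left(-\frac{\Delta z}2+\frac{Gz^3}2+O(z^4)\right)\ \ (z\to0),\qquad
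b=1-\frac B{2z}+O(z^{-2})\ \ (z\to+\infty).
\]
Thus $f=(1+b)/(4(1-b))$ has positive real part in the right half plane, and is
real for $z>0$. It satisfies $f(z)/z\to1/B$ as $z\to+\infty$, and
\[
f=\frac1{\Delta z}+\left(\frac G{\Delta^2}+\frac\Delta{48}\right)z+O(z^2)
\quad\text{as }z\to0.
\]
By the Herglotz representation theorem, there is a positive measure $\omega$
with
\[
f(z)=\frac zB+\frac1{\Delta z}+\int_{(0,\infty)}\frac{z\,d\omega(t)}{z^2+t^2}.
\]
Letting $z\downarrow0$, we obtain $G/\Delta^2+\Delta/48\ge1/B$. This is the
first inequality in \eqref{ineq}. The second follows from
$B+\Delta^2/B\ge2\Delta$.

Let $0<\Delta<8$. The folds \eqref{fold} attain the bound. So any minimizer
with compression $\Delta$ minimizes $\En-2\Delta+\Delta^3/48$ without constraint
on the compression. It is therefore critical for $\En-c\Delta$, where
$c=2-\Delta^2/16$. Compactly supported variations of $\theta$ which preserve
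the integral of $\sin\theta$ show that, for some function $F_2$,
\begin{equation}
\theta''=-\left(c+\tfrac12h^2\right)\sin\theta-F_2\cos\theta,\qquad
h'=\sin\theta,\qquad F_2'=h\cos\theta. \label{sys}
\end{equation}
As $s\to-\infty$, we have $\theta,h,F_2'\to0$. Hence
$\theta''=-F_2(s)(1+o(1))+o(1)$ on $[s,s+2]$. Taking a second difference of
$\theta$ gives $F_2\to0$, and then $\theta'\to0$.

The origin is a hyperbolic rest point of \eqref{sys}, with eigenvalues
$\pm\nu_1\pm i\nu_2$, and our solution lies on its unstable manifold. A solution
on this manifold is determined by the number $C\in\C$ for which
$\theta=\operatorname{Re}(Ce^{(\nu_1+i\nu_2)s})+o(e^{\nu_1s})$, and $C=0$ gives
the zero solution. The folds \eqref{fold}, being minimizers, solve \eqref{sys}.
As $s_1,s_2$ vary, they realize every $C\ne0$. So the minimizer is one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
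(a) If $\int h\cos\theta=0$, then
$\ell|h(s)|=|\int(h(s)-h)\cos\theta|\le L^2$. So $G$ is bounded on such curves,
and the direct method yields a minimizer. The remaining assertion follows from
Propositions \ref{P1} and \ref{P2}.

(b) By the same propositions, all minimizers satisfy \eqref{star} and have the
same $D$. By Lemma \ref{asy}, they have the same $B$ and $G$. We show that they
have the same $R$, and hence the same $c$.

For a minimizer, $S$ has no nonreal poles. Indeed, these could only be simple
poles at $\pm i|a|^{-1/2}$, for an Euler elastica with $a<0$. But $-iS(it)$ has
no zeros for $t>0$, and is positive for small and for large $t$. So it cannot
change sign at a single pole.

By \eqref{DS}, the nonreal zeros of $R$ are therefore those of $1-D^2$, with
multiplicity. If there are eight of them, they determine $R$. Otherwise $R$ has
a real zero. Then $V$ vanishes there, and the minimizer is a translate of a
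wrinkle. In this case the nonreal zeros determine $\sq U$, and hence also $a$
and $R$.

(c) We have just seen that either all minimizers are translates of wrinkles
with the same $a$, and so the same $n$, or none of them is. Consider a minimizer
in the second case. Then $S$ is entire and $R>0$ on $\R$. Write
$D+iS\sqrt R=e^{ip}$ on $\R$, with $p(0)=0$. By Lemmas \ref{asy}(c) and \ref{S},
$p-L\lambda/2$ tends to a multiple of $2\pi$ as $\lambda\to+\infty$.

By \eqref{Sinf} and Rouch\'e's theorem, $S$ has $2j-3$ zeros in
$|\lambda|<\lambda_j$ for large $j$. By \eqref{star}, exactly $j-2$ of them are
positive, and $p'=DS'\sqrt R>0$ at each zero. Hence
$(j-2)\pi<p(\lambda_j)<(j-1)\pi$, and so
\[
p-L\lambda/2\to-2\pi.
\]
Suppose that $\theta$ has period $L/n$. Then $r$ is an equilibrium in
$\A(L/n,\Delta/n)$ with the same $V$. The corresponding $M_1$ and $p_1$ satisfy
$M=M_1^n$ and $p=np_1$. Again $p_1-L\lambda/2n$ tends to a multiple of $2\pi$.
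This forces $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion follows from Propositions \ref{P1}, \ref{P2} and \ref{P3}.
Suppose that \eqref{crit} fails. By Proposition \ref{P3}, there is a double
point $\mu$ which violates \eqref{star}, is not imaginary, and has
$\sq{U(\mu)}\ne0$. Since $h(0)=0$, we have $\sq{U(0)\times e_3}=\sq U$. So in
Cases 1 and 2 of Lemma \ref{dp} we may take $y=e_3$.

As $T$ is even, $e_3Y(-s)e_3^{-1}$ solves \eqref{Y} with the same initial value
$e_3$. So it equals $Y(s)$, and $Y_\parallel$ is odd. Hence the real direction
with $Q<0$ constructed in Lemma \ref{dp} is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Put $t=L^2/(16n^2K^2)$. As $k\to0$, we have $K=\pi/2+O(k^2)$ and
$\Delta/L=k^2+O(k^4)$. So if $(k,t)\to(0,1)$, then
\begin{equation}
n^2k^2=\frac{L\Delta}{4\pi^2}(1+o(1)),\qquad
n(t-1)=(2+o(1))\left(\frac L{2\pi}-n+O(nk^2)\right). \label{rel}
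\end{equation}
Suppose $A<4\pi^2(1-4\delta^2)$, and let $n$ be an integer nearest to $L/2\pi$.
Then $(k,t)\to(0,1)$ and $n^2\varepsilon^2\to A/4\pi^2+4\delta^2<1$. By
\eqref{small}, condition \eqref{crit} holds eventually.

Conversely, suppose that \eqref{crit} holds for some $n=n(L)$ along a
subsequence. By \eqref{big}, $t$ stays bounded. Since $K\le K(k_0)$, it follows
that $n\to\infty$, and so $\Phi(k,t)\to\pi$. By Lemmas \ref{ell} and
\ref{count}, and since $\Phi(k_0,\cdot)\le0$, this is possible only if
$(k,t)\to(0,1)$. Now \eqref{small} gives $\limsup n\varepsilon\le1$. In
particular $nk^2\to0$, and \eqref{rel} yields $A/4\pi^2+4\delta^2\le1$. Both
assertions now follow from Theorems \ref{T2} and \ref{T3}.
\end{proof}

\end{document}
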